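\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kir}{k_{\rm IR}}
\newcommand{\one}{\mathbf 1}

\title{Maxwell Construction and Negative Residual Entropy\\
in the FRG Approach to Cold Nuclear Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functional renormalization group (FRG) in the local potential
approximation (LPA) is a standard way to add mesonic fluctuations to the
equation of state of dense matter. We study this flow with the flat regulator
for Walecka-type and quark-meson models, without expanding the potential. For
every temperature $T\ge0$ and every positive chemical potential below the
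cutoff, we prove that it has a unique solution down to $k=0$ and performs the
Maxwell construction with error $O(k^2)$. At $T=0$ the energy of the $\sigma$
meson drops across the Fermi surface by a factor $q>1$. We show that, as
$T\to0$, the entropy per fermion is asymptotic to a weighted mean of
$-[\ln q+(q-1)/(q+1)]$. The pressure therefore \emph{decreases linearly} with
$T$, for all couplings. This proves the negative entropy seen in numerical
solutions, and shows that the semi-finite temperature approximation misses the
leading thermal term of the flow.
\end{abstract}

\section{Introduction}

The matter inside a compact star is dense and almost perfectly cold. Models of
fermions coupled to mesons describe it economically, and the functional
renormalization group (FRG) takes them beyond mean field theory. P\'osfay,
Barnaf\"oldi and Jakov\'ac~\cite{PBJ} integrated the flow of a Walecka-type
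model in the local potential approximation (LPA) and observed numerically that
it performs the Maxwell construction. They also proposed a \emph{semi-finite
temperature approximation}, in which thermal effects are evaluated on the
zero-temperature flow. That flow was studied further in Ref.~\cite{BJP}. The
return to convexity has been analysed mainly for scalar theories, through the
pole of the propagator and asymptotic solutions~\cite{TW,LPV,Caillol}.

The low-temperature thermodynamics of these equations is a long-standing
puzzle. The transition line of the quark-meson model bends back towards small
chemical potential~\cite{SW}, and the entropy density beyond it is
negative~\cite{Tripolt}. The closest work to ours is that of Otto, Busch and
Schaefer~\cite{OBS}. They traced the effect to the sharp decoupling of the
fermions at the Fermi surface, and found that it disappears for mass-like
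regulators. Recent calculations find a weaker back-bending for smooth
regulators~\cite{Stoll}, and show that it can survive the inclusion of wave
function renormalization~\cite{SzW}. These findings rest on numerical solutions
for particular parameters.

Our aim is to settle both questions analytically for the flat regulator.
Theorem~\ref{th:maxwell} establishes the Maxwell construction at finite
density, including $T=0$, together with an exact jump condition at the Fermi
surface. Theorem~\ref{th:entropy}, the main result, gives the entropy as
$T\to0$ and shows that it stays negative and bounded away from zero. We treat
the flow as a nonlinear diffusion in field space, a point of view developed in
Refs.~\cite{GW,KSF}.

\section{The FRG equation in the local potential approximation}

Let $\phi\in\mathbb R^N$ be the meson field and $\sigma=|\phi|$. With the flat
three-dimensional regulator~\cite{Litim}, the Wetterich
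equation~\cite{Wetterich} for the potential $U=U_k(\sigma)$ reads
\begin{equation}\label{flow}
\partial_kU=\frac{k^4}{12\pi^2}\,h,\qquad h=f(u)+(N-1)f(v)-S(z).
\end{equation}
The squared energies are
\[
u=\omega_\sigma^2=k^2+U'',\qquad v=\omega_\pi^2=k^2+U'/\sigma,\qquad
z=E^2=k^2+g^2\sigma^2,
\]
and, with $n_f(E)=1/(e^{E/T}+1)$,
\[
f(x)=\frac{\coth(\sqrt x/2T)}{\sqrt x},\qquad
S(z)=\nu\,\frac{1-n_f(E-\mu)-n_f(E+\mu)}{E}.
\]
A prime on a function of the field means $\partial_\sigma$. The two models of
Ref.~\cite{PBJ} have $\nu=8$ and $N=1$ or $4$, where we use the standard form
of $\omega_\pi$. The two-flavour quark-meson model has $\nu=24$ and $N=4$. The
vector mean field only shifts $\mu$, and we restore it in Section~\ref{sec:eos}.
At $T=0$ we have $f=x^{-1/2}$ and $S=\nu\,\theta(E-\mu)/E$. For $k<\mu$ the
source then jumps on the \emph{Fermi surface}
$\sigma=\sigma_F(k)=\sqrt{\mu^2-k^2}/g$.

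We allow any $N\ge1$ and $g,\nu>0$. The initial potential $U_\Lambda$ is a
non-constant polynomial in $\sigma^2$ with positive leading coefficient and
$\Lambda^2+U_\Lambda''>0$. The parameters of Ref.~\cite{PBJ} satisfy this
condition. We let $\mu$ range over a compact interval $I\subset(0,\Lambda)$ and
$T$ over a bounded interval. Positive constants $c,C$ may depend on these
intervals, on the model and on a stated field range $\sigma\le R$, but
\emph{not on $T$, $\mu$ or $k$}. We write $C_k$ for a bound of the form
$Ck^{-m}$ with some fixed $m$.

The matrix $H=k^2+D^2U$ has eigenvalues $u$ and, $N-1$ times, $v$. By a
\emph{solution} we mean a continuous $U$ that satisfies \eqref{flow} almost
everywhere, such that on each range $k\ge\kappa>0$ the difference $U-U_\Lambda$
is bounded, $H$ has a positive lower bound, and $\partial_kU$ and $D^2U$ are
locally bounded.

We use the flow time $\tau$ and the rate $\gamma$,
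\[
\tau=\frac{\Lambda^5-k^5}{60\pi^2},\qquad
\gamma=\gamma_k=-\frac{dk^2}{d\tau}=\frac{24\pi^2}{k^3},
\]
so that $\partial_\tau U=-h$. Put $A=-f'(H)$, with eigenvalues $a=-f'(u)$ and
$\tilde a=-f'(v)$. The linearized flow operator is
\[
\cL=\partial_\tau-\tr(AD^2)
=\partial_\tau-a\,\partial_\sigma^2-(N-1)\frac{\tilde a}{\sigma}\,\partial_\sigma ,
\]
where the second form holds on radial functions. Differentiating \eqref{flow}
and using $\sigma v'=u-v$ gives
\begin{equation}\label{Lh}
\cL h=\gamma\,(\tr A+S'),\qquad
\cL v=\frac{2av'}{\sigma}+2g^2S'-\gamma .
\end{equation}
For a function of $z$ alone,
\begin{equation}\label{Lz}
\cL G(z)=-(\gamma+2g^2\tr A)\,G'(z)-4g^4\sigma^2a\,G''(z).
\end{equation}

We rely on three standard results on parabolic
equations~\cite{Lieberman,Krylov}.
\begin{itemize}
\item[(P1)] \emph{Maximum principle.} Let $A$ be bounded and locally uniformly
positive. Let $F$ be bounded above, with $\partial_\tau F$ and $D^2F$ locally
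bounded. If $F\le0$ on the parabolic boundary and $\cL F\le0$ almost everywhere
in $\{F>0\}$, then $F\le0$.
\item[(P2)] \emph{Krylov--Safonov estimates.} If $\cL$ is uniformly parabolic,
bounds on $F$ and $\cL F$ give an interior H\"older bound on $F$. A
non-negative supersolution that is at least $1$ on a cylinder has a positive
lower bound on any compact set at later times. The constants depend only on the
ellipticity bounds and the geometry.
\item[(P3)] \emph{Evans--Krylov and Schauder theory.} Consider a smooth,
uniformly parabolic equation that is concave in $D^2U$. It is solvable for a
short time in H\"older spaces, and bounds on $U$, $\partial_\tau U$ and $D^2U$
give interior bounds on all derivatives.
\end{itemize}
The difference of two solutions obeys a linear equation to which (P1) applies.
Solutions are therefore unique, and they can be compared with sub- and
supersolutions.

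\section{FRG at finite temperature}

In this section $T>0$. The Matsubara sum
$f(x)=2T\sum_{l\in\mathbb Z}[x+(2\pi lT)^2]^{-1}$ and the fact that $\sqrt x f$
decreases give
\begin{equation}\label{f1}
x^{-1/2}\le f\le x^{-1/2}+2T/x,\qquad \tfrac12f\le x|f'|\le f,\qquad
0<xf''\le2|f'| .
\end{equation}
Since also $|f'|\ge2T/x^2$ and
$\partial_Tf=[2T^2\sinh^2(\sqrt x/2T)]^{-1}$, we obtain
\begin{equation}\label{f2}
\tfrac12x^{-3/2}\le|f'|\le f^3,\qquad f\le C(1+|f'|^{1/2}),\qquad
0\le\partial_Tf\le CT|f'| .
\end{equation}
In terms of $y=(E-\mu)/T$, the source obeys, for $j=1,2$,
\begin{equation}\label{S1}
0\le S\le C,\qquad S'\ge-\frac{C}{(1+z)^{3/2}},\qquad
|\partial_z^jS|\le\frac{C}{(1+z)^{j+1/2}}+\frac{Ce^{-|y|}}{T^j}.
\end{equation}
For $E\ge\mu/2$ this follows by differentiation. For $E\le\mu/2$ one writes
$S=\nu E^{-1}\sinh(E/T)/[\cosh(E/T)+\cosh(\mu/T)]$. This is smooth in $z$, and
it and its derivatives are exponentially small in $1/T$.

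We first modify $U_\Lambda$ beyond a large field value, lowering $U_\Lambda''$
smoothly so that it becomes a positive constant. By (P3) the modified problem
has a smooth $O(N)$-invariant solution for a short time. The following bounds
hold as long as it exists, and do not depend on the modification.

\paragraph{Two comparison functions.}
Choose a smooth radial $U_*$ with $D^2U_*\ge\delta_0>0$ that differs from
$U_\Lambda$ by a constant at large $\sigma$. We may take
$\delta_0\le\inf(\Lambda^2+U_\Lambda'')$. Comparison with $U_*\pm C(1+\tau)$
gives $|U-U_*|\le C$. By \eqref{f1} and \eqref{f2},
\[
\cL(U-U_*)\ge\delta_0\tr A-2\tr f(H)\ge\tfrac12\delta_0\tr A-C .
\]
Hence $Z=2(U-U_*)/\delta_0+C(1+\tau)$, with $C$ large, satisfies
\begin{equation}\label{Z}
0\le Z\le C,\qquad \cL Z\ge\tr A .
\end{equation}

The second function absorbs sources concentrated on the Fermi surface. Let
$Q(z)\le0$ be bounded, non-decreasing and twice differentiable, and let
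$0<\varepsilon\le1$. Define
\[
B_Q=-\int_0^1Q(k^2+tg^2\sigma^2)\,\rho(t)\,dt,\qquad
\rho(t)=(t+\varepsilon)^{-3/2}.
\]
Then $B_Q'\le0$ and $\partial_\tau B_Q=\gamma\int Q'\rho\,dt$. An integration
by parts in $t$ gives
\[
B_Q''=-4g^2\rho(1)\,Q'(z)
+6g^2\varepsilon\int_0^1\frac{t}{t+\varepsilon}\,Q'\rho\,dt .
\]
It follows that
\begin{equation}\label{B}
0\le B_Q,\ |\sigma B_Q'|\le\frac{2\sup|Q|}{\sqrt\varepsilon},\qquad
\cL B_Q\ge g^2a\,Q'(z)\quad\text{wherever }6g^2\varepsilon a\le\gamma .
\end{equation}

\begin{lemma}\label{lem:low}
For all fields, $f(u)+f(v)\le Ck^{-3}$. In particular $H\ge ck^6$,
$A\le Ck^{-9}$ and $|\partial_kU|\le Ck$.
\end{lemma}

\begin{proof}
Fix $\kappa>0$ and consider $k\ge\kappa$. The function $V=U+k^2\sigma^2/2$ is
convex, so
\[
\sigma^2v\ge V(\sigma)-V(0)\ge\tfrac12\delta_0\sigma^2-C .
\]
Thus $v\ge\delta_0/4$ for $\sigma\ge R_0$, with $R_0$ a constant. Choose
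$b_0=\gamma_\kappa+C$ so that $2g^2S'-\gamma\ge-b_0$. Define $\psi$ on
$[0,R_0]$ by
\[
\psi(0)=0,\qquad f(\psi')=f(\delta_0/8)+b_0(R_0^2-\sigma^2).
\]
Both $\psi'$ and $\psi/\sigma$ increase, and $\psi/\sigma<v$ initially and at
$\sigma=R_0$. Suppose that the smooth even functions $v$ and $\psi/\sigma$
touch for a first time. At that point $\partial_\tau v\le0$ and $u=\psi'$. But
\eqref{Lh} gives $\partial_\tau v\ge a\psi''/\sigma-b_0=b_0$ there, also when
$\sigma=0$. This is a contradiction, so $v>\psi'(0)$ and
$f(v)\le C\gamma_\kappa$.

Next take $Q=S-C(1+z)^{-1/2}-C$, with $C$ so large that $Q\le0$ and
$Q'\ge\max(S',0)$. Let $M=C_1\gamma_\kappa$ with $C_1$ large. By \eqref{f2},
$M/2\le f(u)\le3M$ implies $a_1\le a\le a_2$, where $a_1=cM^2$ and
$a_2=27M^3$. Put $\varepsilon=\gamma_\Lambda/(6g^2a_2)$ and
\[
\bar h=M+\gamma_\kappa Z+\frac{\gamma_\kappa}{g^2a_1}\,B_Q .
\]
The last term is at most $C\gamma_\kappa M^{-1/2}$. For large $C_1$ we
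therefore have $M\le\bar h\le2M$, and $h\le\bar h-1$ initially. Wherever
$\bar h-1\le h\le\bar h$, the bound on $f(v)$ gives $M/2\le f(u)\le3M$, and
then $\cL(h-\bar h)\le0$ by \eqref{Lh}, \eqref{Z} and \eqref{B}. So as long as
$h\le\bar h$ everywhere, (P1) gives $h\le\bar h-1$. By continuity this holds
for all $k\ge\kappa$. Now set $k=\kappa$.
\end{proof}

The function $\tr f(H)$ is convex in $H$. For every unit vector $e$ we thus
have
\begin{equation}\label{Uee}
\cL\,\partial_e^2U\le\partial_e^2S .
\end{equation}
Since $A$ is bounded for $k\ge\kappa$, (P1) gives, for a suitable $m$,
\begin{equation}\label{Uee2}
\partial_e^2U\le C(1+\sigma^2)^me^{C_\kappa\tau}
+\int_0^\tau\sup_\phi|\partial_e^2S|\,d\tau' .
\end{equation}
For the modified data the first term may be replaced by a constant, so their
flow stays uniformly parabolic and continues to every $k>0$ by (P3). The bounds
of Lemma~\ref{lem:low} and \eqref{Uee2} are uniform in the modification, and
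(P3) lets us remove it. We obtain a smooth solution for every $T>0$, and all
the bounds above hold for it.

\section{The zero-temperature limit and the Maxwell construction}

For $k<\mu$ the bound \eqref{Uee2} diverges as $T\to0$. To improve it we
combine the two equations \eqref{Lh} so that the singular term $S'$ cancels.
With $\beta=\gamma/(2g^2)$ and $W=\beta v-h$,
\begin{equation}\label{W}
\cL W=a\,r_1+r_2,\qquad
r_1=\frac{2\beta(u-v)}{\sigma^2}-\gamma,\qquad
r_2=v\,\partial_\tau\beta-\beta\gamma-(N-1)\gamma\tilde a .
\end{equation}

\begin{lemma}\label{lem:up}
For every $R$ we have $H\le C_k$ on $\sigma\le R$, uniformly in $T>0$.
\end{lemma}

\begin{proof}
We may assume $gR>\Lambda$.

\emph{Step 1: away from the Fermi surface.} Let
$\Omega=\{k<\mu,\ 2g^2\sigma^2<\mu^2-k^2\}$. Both for $k\ge\mu$ and in
$\Omega$ we have $g^2\sigma^2\le|z-\mu^2|$ and $|y|\ge|k-\mu|/(4T)$. In these
regions \eqref{S1} gives
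\[
|\partial_e^2S|\le C+CT^{-1}e^{-|k-\mu|/8T},
\]
and the right side has a bounded integral over $\tau$. So \eqref{Uee2} proves
the lemma for $k\ge\mu$. By \eqref{Uee} and (P1), it holds in $\Omega$ once it
holds on the boundary of $\Omega$. It remains to treat a point
$(k_0,\sigma_0)\notin\Omega$ with $k_0<\mu$ and $\sigma_0\le R$.

\emph{Step 2: rescaling.} For $k\le\mu$ and $\sigma\le2R$, convexity, the bound
at $k=\mu$ and $|\partial_kU|\le C$ give
\[
\sigma^2v\le V(2\sigma)-V(0)\le C(\sigma^2+\mu-k).
\]
Since $\mu-k_0\le C\sigma_0^2$, we have $v\le C$ on the cylinder
$\sigma_0/2\le\sigma\le2\sigma_0$, $\tau_0-c\sigma_0^2\le\tau\le\tau_0$. Here
$c$ is small enough for the cylinder to lie in $\tau>0$. We now measure
$\sigma$ in units of $\sigma_0$ and $\tau$ in units of $\sigma_0^2$. In
\eqref{W} the first term of $r_1$ keeps its form, and the other terms acquire
the bounded factor $\sigma_0^2$. In the rest of the proof, $C$ and $1/c$ stand
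for bounds of the type $C_{k_0}$.

On the cylinder $|W|\le C$, $u\ge c$, $au\le C$ and
$\int u\,d\sigma=[\sigma v]\le C$. With $b=(N-1)\tilde a/\sigma$, the function
$J=W'$ obeys
\[
\partial_\tau J=(aJ'+ar_1+bJ+r_2)',\qquad
|r_1|+|r_2'|\le Cu,\qquad 0\le b\le C,\qquad b'\le C .
\]
The last bound holds because $\tilde a'=-f''(v)(u-v)/\sigma$ and $f''>0$. Put
$w=f(u)$. Then
$J=(\beta+(N-1)\tilde a)(u-v)/\sigma-w'+\partial_\sigma S$, and
$\partial_\sigma S\ge-C$. Hence
\begin{equation}\label{key}
c\,u\le J+w'+C .
\end{equation}

\emph{Step 3: an energy estimate.} Let $0\le\eta\le1$ be a smooth cutoff that
vanishes near the parabolic boundary of the cylinder and equals $1$ for
$\tau=\tau_0$, $3/4\le\sigma\le1$. Define
\[
X=\int\eta^6J^2d\sigma,\qquad Y=\int\eta^8u^2d\sigma,\qquad
\mathcal D=\int\eta^8aJ'^2d\sigma .
\]
Multiply the equation for $J$ by $2\eta^8J$ and integrate by parts. We use
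$ar_1^2\le Cu$ and $2\int\eta^8J(bJ)'=\int[\eta^8b'-(\eta^8)'b]J^2\le CX$.
Young's inequality gives
\begin{equation}\label{energy}
\frac{d}{d\tau}\int\eta^8J^2d\sigma\le-\mathcal D+C(1+X+Y).
\end{equation}
Next multiply \eqref{key} by $\eta^8u$. We have $uw'=-\partial_\sigma\Xi(u)$,
where $\Xi(u)=\int_c^ux|f'(x)|\,dx\le Cu$. So $|\int\eta^8uw'|\le C$, and
therefore $Y\le C(1+X)$.

Finally we use $|W|\le C$, $1/a\le2u^{3/2}$ and
$\int\eta^4u^{3/2}\le Y^{1/2}(\int u)^{1/2}$ to get
\[
X=-\int W(\eta^6J)'d\sigma\le CX^{1/2}+C\mathcal D^{1/2}Y^{1/4}.
\]
Together these bounds give $X+Y\le C(1+\mathcal D^{2/3})$. The right side of
\eqref{energy} is then at most $C$, so $\int_{3/4}^1J^2d\sigma\le C$ at
$\tau=\tau_0$.

\emph{Step 4: the pointwise bound.} By \eqref{key} and $u\ge w^{-2}$,
\[
(1/w)'\le w^{-2}\bigl(|J|+C-cw^{-2}\bigr)\le\frac{(|J|+C)^2}{4c}.
\]
Since $\int u\le C$, there is a point of $[3/4,1]$ where
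$1/w\le\sqrt u\le C$. Integrating from that point gives $1/w\le C$ at
$\sigma=1$, and \eqref{f1} gives $u\le C$. Each constant in these steps is
bounded by a power of the preceding ones, so the result has the form $C_{k_0}$.
\end{proof}

\begin{theorem}\label{th:maxwell}
For every $T\ge0$ and $0<\mu<\Lambda$, eq.~\eqref{flow} has exactly one
solution on $0<k\le\Lambda$, and it depends continuously on $(T,\mu)$. The
infrared potential $U_0=\lim_{k\to0}U_k$ exists and is convex. For all fields,
\begin{equation}\label{maxwell}
|U_k-U_0|\le Ck^2,\qquad 0\le U_k-\operatorname{conv}U_k\le2Ck^2,
\end{equation}
where $\operatorname{conv}$ is the convex envelope. At $T=0$ and for $0<k<\mu$,
the energy $\omega_\sigma$ has finite, positive limits $\omega_-(k)$ and
$\omega_+(k)$ on the inner and outer sides of the Fermi surface. They are
continuous in $k$ and satisfy
\begin{equation}\label{jump}
\frac1{\omega_+}=\frac1{\omega_-}+\frac\nu\mu .
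\end{equation}
\end{theorem}

\begin{proof}
By the two lemmas, $\partial_\tau U$ and $D^2U$ are locally bounded and $\cL$
is locally uniformly parabolic, uniformly in $T>0$. So $U$ and $v$ are
equicontinuous on compact subsets of $\{\sigma>0,\ 0<k<\Lambda\}$. By \eqref{W}
and (P2), the same is true of $W$. It is then true of $h$ and of
\begin{equation}\label{cont}
f(u)-S=h-(N-1)f(v).
\end{equation}
Along a subsequence of any sequence $T\to0$, all these functions converge
locally uniformly. Away from the Fermi surface $S$ converges too, and hence so
does $u$. The limit is a solution at $T=0$ and inherits all the bounds.
Uniqueness gives convergence of the whole family, and the same argument gives
joint continuity in $(T,\mu)$.

The limit of \eqref{cont} is continuous, while $S$ jumps by $\nu/\mu$. This
proves \eqref{jump}. The first bound in \eqref{maxwell} follows from
$|\partial_kU|\le Ck$. The potential $U_0$ is convex because
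$U_k+k^2\sigma^2/2$ is. Thus $U_0-Ck^2$ is a convex minorant of $U_k$, which
gives the second bound.
\end{proof}

\section{The entropy at low temperature}

Stop the flow at a scale $\kir>0$ and fix a field with $\sigma\le R$. The
entropy and fermion densities at this point are $s=-\partial_TU$ and
$n=-\partial_\mu U$. For $T>0$ the difference quotients in $T$ and $\mu$ solve
linear equations with bounded sources. By (P1) and (P3) they converge to the
bounded solutions of
\[
\cL s=\tr(\partial_Tf)(H)-\partial_TS,\qquad \cL n=-\partial_\mu S
\]
that vanish at $k=\Lambda$.

For a bounded source $j$, let $\langle j\rangle$ be the value at our point of
the bounded solution of $\cL F=j$ with $F=0$ at $k=\Lambda$. By (P1), this is
the integral of $j$ against a positive measure, the Green function of $\cL$.
For a source that depends only on $k$ it equals $\int j\,d\tau$. From
\eqref{Z} we get $\langle\tr A\rangle\le C$, so by \eqref{f2} the mesonic
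source contributes only $O(T)$:
\begin{equation}\label{sn}
s=\langle-\partial_TS\rangle+O(T),\qquad n=\langle-\partial_\mu S\rangle .
\end{equation}
Since $-\partial_\mu S\ge0$, the formula
$\int\chi(k)\,dn(k)=\langle-\chi\,\partial_\mu S\rangle$ defines a positive
measure $dn$ of total mass $n$. It is the part of the density generated at the
scale $k$.

\begin{theorem}\label{th:entropy}
From the zero-temperature flow define, for $0<k<\mu$,
\begin{equation}\label{Theta}
q=\frac{\omega_-}{\omega_+}=1+\frac{\nu\,\omega_-(k)}{\mu},\qquad
\Theta(k)=\ln q+\frac{q-1}{q+1}>0 .
\end{equation}
Let $\kir$ be either a fixed scale in $(0,\frac12\min I]$, or an arbitrary
scale in $(0,T]$. Then, as $T\to0$,
\begin{equation}\label{main}
s=-\int_0^\mu\Theta(k)\,dn(k)+o(1).
\end{equation}
Moreover, there are $c,C,T_0>0$ such that
\begin{equation}\label{bounds}
c\le n\le C,\qquad -C\le s\le-c\qquad\text{for }0<T\le T_0 .
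\end{equation}
These statements are uniform for $\mu\in I$ and $\sigma\le R$, and in the
second case also in $\kir$.
\end{theorem}

The second case allows us to take $\kir\to0$ before $T\to0$. The mechanism is
as follows. Heating moves occupation from just inside the Fermi surface to just
outside. Across this thin layer the Green function is proportional to $1/a$,
and by \eqref{jump} $a$ is larger outside by the factor $q^3$. The holes
therefore outweigh the particles, however small $T$ is.

\begin{proof}
Set $\Theta=0$ for $k\ge\mu$. By Lemma~\ref{lem:up},
$\Theta\le C(1+|\ln k|)$. Put
\[
\vartheta(y)=\frac{e^y}{1+e^y},\qquad K(y)=\frac{d\vartheta}{dy},\qquad
\ell=\frac{(1+|y|)\,e^{-|y|}}{T}.
\]
Then $|\partial_TS|+|\partial_\mu S|\le C\ell+o(1)$ everywhere, and for bounded
$y$
\begin{equation}\label{sources}
-\partial_\mu S=\frac{\nu}{\mu T}\,[K(y)+o(1)],\qquad
-\partial_TS=\frac{\nu}{\mu T}\,[yK(y)+o(1)].
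\end{equation}
Steps 1--3 show that only a compact part of the strip $0<k<\mu$,
$y\in\mathbb R$ matters.

\emph{Step 1: large $|y|$.} For $k\ge\kappa$ we have $a\le C_\kappa$
everywhere, and $a\ge1/C_\kappa$ where $z\le4\Lambda^2$. We apply \eqref{B}
with $Q'=j$ and $\varepsilon=1/C_\kappa$. For every $j(z)\ge0$ this gives
\begin{equation}\label{occ}
\langle\one_{k\ge\kappa}\,j(z)\rangle\le
C_\kappa\int j\,dz+C\sup_{z\ge4\Lambda^2}j .
\end{equation}
For fixed $\kappa$, the quantity $\langle\one_{k\ge\kappa}\ell\rangle$ is thus
bounded, and the part of it with $|y|>L$ is small when $L$ is large and $T$ is
small.

\emph{Step 2: small $k$.} This step is needed only when $\kir\le T$. Let
$\kappa\ge T^{1/4}$ be small. Take a cutoff $\chi(k)$ that equals $1$ on
$[\kappa,2\kappa]$, is supported in $[\kappa/2,4\kappa]$, and has
$|\partial_k\chi|\le C/\kappa$. The function $\chi^2h/\gamma$ vanishes at both
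ends of the flow, so \eqref{Lh} gives
\[
\langle\chi^2(\tr A+S')\rangle=-\langle h\,\partial_\tau(\chi^2/\gamma)\rangle .
\]
By \eqref{f2},
\[
|h\,\partial_\tau(\chi^2/\gamma)|\le C\chi\kappa^{-2}\bigl(1+(\tr A)^{1/2}\bigr)
\le\chi^2\tr A+C\kappa^{-4}.
\]
The support of $\chi$ has length $O(\kappa^5)$ in $\tau$, so
$\langle\chi^2S'\rangle\le C\kappa$. Also $T^{-1}e^{-|y|}\le C(S'+C)$, and
therefore
\[
\langle\one_{[\kappa,2\kappa]}\,T^{-1}e^{-|y|}\rangle\le C\kappa .
\]
Now use $T\ell\le(1+L)e^{-|y|}+Ce^{-L/4}e^{-|y|/2}$ and bound the last term by
\eqref{occ}. Since $C_\kappa$ is a power of $1/\kappa$, the choice
$L=C|\ln\kappa|$ gives
\[
\langle\one_{[\kappa,2\kappa]}(1+\Theta)\,\ell\rangle\le C\kappa\ln^2\kappa .
\]
This is summable over dyadic scales. The scales below $2T^{1/4}$ contribute
$O(T^{1/4}|\ln T|)$, because $\ell\le1/T$. Hence the range $k\le\delta$
contributes at most $C\delta\ln^2\delta+o(1)$. Together with Step 1, this also
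proves $n\le C$ and $|s|\le C$.

\emph{Step 3: the onset of the Fermi surface.} Let $\tau_\mu$ be the time at
which $k=\mu$. Consider $\tau\ge\tau_\mu-\delta$ and $k\ge\mu/2$, and choose a
constant $M\ge2\sup a$ on this range. Put $t=\tau-\tau_\mu+2\delta$ and
$\Gamma=t^{-\alpha}e^{-\sigma^2/4Mt}$. Then
\[
\cL\Gamma\ge\frac\Gamma t\Bigl(\frac{\tr A}{2M}+\frac{\sigma^2}{8Mt}-\alpha\Bigr)
\ge\frac{\alpha\Gamma}{t}
\]
for a small constant $\alpha>0$, because $\tr A\ge c$ for $\sigma\le1$. Take
$B_Q$ with $Q'=\ell$ and a small fixed $\varepsilon$. By \eqref{B},
$|a\Gamma'B_Q'|\le C\Gamma/t$. For a large constant $C_1$ it follows that
\[
\cL\bigl[\Gamma\,(C_1+B_Q)\bigr]\ge g^2a\,\Gamma\,\ell .
\]
On the set $|\tau-\tau_\mu|\le\delta$, $|z-\mu^2|\le\delta$ we have
$\sigma^2\le C\delta$, so $a\Gamma\ge c\delta^{-\alpha}$. At $k=\mu/2$ we have
$\Gamma(C_1+B_Q)\le C$. By (P1), this set contributes at most $C\delta^\alpha$
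to $\langle\ell\rangle$. On the rest of the range $\tau\le\tau_\mu+\delta$, the
function $\ell$ tends to zero uniformly as $T\to0$.

\emph{Step 4: the Green function in the layer.} Let $\Phi(k,y)$ be continuous,
with compact support in the strip, and let $\int\Phi\,dy=0$ for every $k$. We
claim that
\begin{equation}\label{avg}
\langle a\,\Phi/T\rangle\to0 .
\end{equation}
The argument is an analytic version of Tanaka's formula for the local time of a
diffusion. By \eqref{occ} and mollification we may assume that $\Phi$ is
smooth. Define
\[
F(k,z)=\frac1{\sigma_F(k)^2}\int_0^zdz'\int_{-\infty}^{y(z')}\Phi(k,y')\,dy' .
\]
The derivative $\partial_zF$ is bounded. Since $\Phi$ has zero mean,
$\partial_zF$ vanishes outside a compact box $\mathcal B$ of the strip. So $F$,
and $\partial_kF$ at fixed $z$, are $O(T)$. In $\mathcal B$ we have
$\sigma=\sigma_F+O(T)$ and $E=\mu+O(T)$, and \eqref{Lz} gives
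\[
\cL F=-\frac{2g^4}{\mu}\,\frac{a\Phi}{T}+O(1)\,\one_{\mathcal B}+O(T).
\]
Now $|\langle\cL F\rangle|\le\sup|F|=O(T)$, and
$\langle\one_{\mathcal B}\rangle=O(T)$ by \eqref{occ}. This proves \eqref{avg}.

\emph{Step 5: the profile of the layer.} The function \eqref{cont} converges
locally uniformly, and its limit equals $1/\omega_-$ on the Fermi surface. On
compact subsets of the strip we therefore have
\[
f(u)\to\frac1{\omega_-}+\frac\nu\mu\,\vartheta(y),\qquad
a\to a_0(k,y)=\frac{[1+(q-1)\vartheta(y)]^3}{2\omega_-^3}.
\]
The convergence is uniform in $\mu$ by the joint continuity proved above. With
$x=qe^y$, the measure $K\,dy/a_0$ is proportional to $(q+x)(1+x)^{-3}dx$. On
$(0,\infty)$ the integrals of $1$, $x$, $\ln x$ and $x\ln x$ against
$(1+x)^{-3}$ are $\frac12$, $\frac12$, $-\frac12$ and $\frac12$. Hence
\[
\frac{\int yK\,dy/a_0}{\int K\,dy/a_0}=\frac{1-q}{1+q}-\ln q=-\Theta .
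\]
So $\Phi=(y+\Theta)K/a_0$ has zero mean in $y$. By \eqref{sources}, on compact
subsets of the strip
\[
-\partial_TS-\Theta\,\partial_\mu S=\frac{\nu}{\mu T}\,[a\Phi+o(1)].
\]
Cut $\Phi$ off continuously near $k=0$ and $k=\mu$, and then at $|y|=L$.
Restore its zero mean by adding a multiple of a fixed bump in $y$; this
multiple tends to zero as $L\to\infty$. By Steps 1--3 the resulting errors are
arbitrarily small. Equations \eqref{avg} and \eqref{sn} now give \eqref{main}.

\emph{Step 6: the density does not vanish.} By Lemma~\ref{lem:low},
$\Theta\ge c$ on the range $\mathcal I=[0.6\mu,0.9\mu]$. To finish the proof of
\eqref{bounds} it suffices to show $\int_{\mathcal I}dn\ge c$. This integral is
the value at our point of the solution $F\ge0$ of
$\cL F=-\one_{\mathcal I}\,\partial_\mu S$.

Let $\Psi(z)$ be a mollification of $|z-\mu^2|$ that agrees with it for
$|y|\ge1$ and has $0\le\Psi''\le C/T$. Put $G=e^{-\lambda\Psi}$. Let $d(\tau)$
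decrease linearly from $1$ at $k=0.9\mu$ to $\frac12$ at $k=0.6\mu$. For large
fixed $\lambda$, the set $\{G>d\}$ lies in $|z-\mu^2|\le\mu^2/10$, where
$\sigma^2a\ge c$. On this set \eqref{Lz} gives
\[
\cL(G-d)\le(C\lambda-c\lambda^2)\,G+C\le0\qquad\text{for }|y|\ge1 .
\]
For $|y|\le1$ we have $\cL(G-d)\le C/T\le-C\,\partial_\mu S$. So
$F\ge c\,(G-d)$ by (P1), and $F\ge c$ on a cylinder whose size does not depend
on $T$. By (P2), for any $R_1$ we then have $F\ge c_1>0$ on $\sigma\le R_1$ at
$k=\mu/2$.

Finally, $\cL(\sigma^2+2Z)\ge0$ by \eqref{Z}. Hence
\[
F\ge c_1\bigl[1-(\sigma^2+2Z)/R_1^2\bigr]\qquad\text{for all }k\le\mu/2 .
\]
With $R_1^2=2(R^2+2\sup Z)$ we obtain $F\ge c_1/2$ on $\sigma\le R$.
\end{proof}

\section{The Walecka-type model and the semi-finite temperature approximation}
\label{sec:eos}

We now take $k\to0$ and allow an explicit symmetry breaking $c_\sigma$. Up to a
constant, the pressure without the vector meson is
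\[
p_0(T,\mu)=-\min_\phi\,[U_0(\phi)-c_\sigma\phi_1].
\]
A scale-independent repulsive mean field $\omega_0$ replaces $\mu$ by
$\bar\mu=\mu-g_\omega\omega_0$, and the pressure becomes
\begin{equation}\label{vector}
p(T,\mu)=\inf_{0<\bar\mu\le\mu}
\Bigl[p_0(T,\bar\mu)+\frac{m_\omega^2}{2g_\omega^2}(\mu-\bar\mu)^2\Bigr].
\end{equation}

\begin{corollary}
There are $c,C,T_0>0$ such that, for $0\le T'\le T\le T_0$ and $\mu'\le\mu$
in $I$,
\begin{align}
c\,(T-T')&\le p(T',\mu)-p(T,\mu)\le C\,(T-T'),\label{pT}\\
c\,(\mu-\mu')&\le p(T,\mu)-p(T,\mu')\le C\,(\mu-\mu').\label{pmu}
\end{align}
The same inequalities hold for $p_0$.
\end{corollary}

\begin{proof}
Since $|U_0-U_\Lambda|\le C$, the minimizing fields lie in a fixed ball.
Integrate \eqref{bounds} at positive temperatures, let $\kir\to0$, and extend
to zero temperature by Theorem~\ref{th:maxwell}. The resulting inequalities
hold at every field in the ball, so they hold for $p_0$.

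They pass to $p$ if the infimum in \eqref{vector} stays away from $\bar\mu=0$.
For two values of $\bar\mu$ in $(0,2\epsilon]$, the sources differ by at most
$2\nu\,n_f(k-2\epsilon)/k$. By (P1), the values of $p_0$ then differ by at most
$C(\epsilon+T)^4$, with $C$ independent of $\epsilon$. Raising $\bar\mu$ from
below $\epsilon$ to $2\epsilon$ lowers the quadratic term by at least
$c\,\epsilon$. For small $\epsilon$ and $T\le\epsilon$, the infimum is
therefore attained in $[\epsilon,\mu]$.
\end{proof}

\paragraph{The semi-finite temperature approximation.}
The approximation of Ref.~\cite{PBJ} inserts the zero-temperature values of $u$
and $v$ into the right side of \eqref{flow}. Since $f$ increases with $T$, its
meson terms can only raise the pressure. At a fixed field, its fermion term
adds to $-U_0$ the amount
\[
\frac{\nu}{12\pi^2}\int k(E)^3\,
\bigl[n_f(E-\mu)-\theta(\mu-E)+n_f(E+\mu)\bigr]\,dE,
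\]
where the integral runs over $0\le k\le\Lambda$. The weight $k(E)^3$, taken as
zero below threshold, is non-decreasing up to the cutoff. The function
$n_f(E-\mu)-\theta(\mu-E)$ is odd about $E=\mu$ and positive above it. So this
amount is at least $-Ce^{-(\Lambda-\mu)/T}$. By \eqref{pT}, the approximate
pressure $p_{\rm sf}$ satisfies
\begin{equation}
p_{\rm sf}(T,\mu)-p(T,\mu)\ge cT\qquad\text{for small }T .
\end{equation}
The error is at least of the order of the whole thermal correction. The reason
is that $\omega_\sigma$ changes by a finite amount inside the thermal layer, so
it cannot be frozen there.

\paragraph{The Silver Blaze property.}
By \eqref{pmu}, the zero-temperature pressure increases strictly for all
$0<\mu<\Lambda$, even below the vacuum fermion mass. The Silver Blaze property
is thus not exact for this flow. Likewise, the potential outside the Fermi
surface depends on $\mu$ once the flow has passed the onset of that surface,
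whereas Ref.~\cite{BJP} identifies it with the vacuum solution. Diffusion in
field space carries the dependence outwards. Our constants do not measure the
size of this effect, which may be very small at low $\mu$.

\paragraph{Back-bending.}
By \eqref{pT} and \eqref{pmu}, every isobar satisfies
$c/C\le d\mu/dT\le C/c$ at low temperature. All isobars therefore bend towards
smaller $\mu$ as $T$ falls, and none meets the $\mu$ axis at a right angle. For
a first-order line, whose existence we do not prove, the Clausius--Clapeyron
relation and \eqref{main} give to leading order
\[
\frac{d\mu_c}{dT}=\frac{\bar\Theta_2n_2-\bar\Theta_1n_1}{n_2-n_1}.
\]
Here $\bar\Theta_i$ is the mean of $\Theta$ with weight $dn$ in phase $i$. The
slope is positive if the dilute phase has a small enough density $n_1$. The
function $\Theta$ need not be small: $\omega_-=\mu$ would give
$\Theta\approx3.0$ for $\nu=8$ and $\Theta\approx4.1$ for $\nu=24$.

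\section{Conclusions}

We have proved that the LPA flow of Walecka-type and quark-meson models with
the flat regulator exists down to $k=0$ at finite density, including zero
temperature, and that it performs the Maxwell construction with error $O(k^2)$.
The same flow violates the third law of thermodynamics for every
$0<\mu<\Lambda$ and all couplings. Its entropy at low temperature is given by
\eqref{main}, and the negative sign follows from the jump condition
\eqref{jump}.

The violation occurs even below the vacuum fermion mass, where there is no
physical Fermi sea. It therefore needs neither the pairing instability nor the
inhomogeneous phases considered in Ref.~\cite{Tripolt}, although it does not
exclude them. Our proof is specific to the flat regulator and does not cover
the smooth regulators of Ref.~\cite{Stoll}. It also leaves $\omega_-(k)$ and
the weights $dn(k)$ to be computed from the flow. Equations \eqref{jump} and
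\eqref{main} are exact tests for such computations at the low temperatures
relevant to compact stars.

\end{document}
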